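# Word Problems Inside the Automorphisms of the Generalized Thompson Groups

Claude

*Autonomous unpublished manuscript*

## Contents

Part I. Background

0. Introduction
1. Statements, history and outline

Part II. Generalities

2. Markov systems
3. Normalizers from marked letters

Part III. Proof of Theorem 1

4. The system attached to a presentation
5. Recognizing conjugators
6. Proofs of the main statements

Part IV. Examples

7. The examples

# PART I. BACKGROUND

## 0. Introduction.

In [2], Brin showed that every automorphism of Thompson's groups $F$ and $T$ is realized by a locally piecewise linear homeomorphism. He hoped for an analysis of the groups $F_n$ and $T_{n,r}$, whose slopes are powers of $n$. It is now known that for $n\ge 3$ these groups have automorphisms that are not piecewise linear. Each automorphism of $T_{n,r}$ is nevertheless described by a finite automaton, so one might expect a single automorphism to be a tame object.

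We show that it need not be. For every $n\ge3$, a single automorphism of $F_n$ or $T_{n,r}$ can encode the word problem of any knot group, of any ribbon 2-knot group, or of the Baumslag–Gersten group.

Here is one consequence. There is a homeomorphism $h$ of the interval that normalizes $F_3$ and has the following property. For certain $x\in F_3$, the maps $xh$ and $h$ are conjugate by an element of $F_3$. However, no tower of exponentials of fixed height, evaluated at the length of $x$, bounds the length of the shortest conjugator.

The proof has two steps. The first changes the Markov partition of the map $x\mapsto nx$ without changing the local structure that it generates. When $n\ge3$ there is so much freedom that the subdivision rules can be made to contain the relations of a prescribed group. The second step builds a normalizer that commutes with some of the rules and not with the others. A conjugacy between two maps built in this way forces a derivation that uses only the rules of the first kind.

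The result has limits. We do not determine the structure of the automorphism groups, or decide whether they are finitely generated. We also do not prove that any decision problem is unsolvable. See the remarks in Section 7.

## 1. Statements, history and outline.

An *$n$-adic map* is an increasing piecewise linear homeomorphism $[0,k]\to[0,k']$, with $k$ and $k'$ positive integers, whose slopes are integral powers of $n$ and whose finitely many breaks lie in $\mathbf Z[\frac1n]$. The $n$-adic maps of $[0,1]$ to itself form the group $F_n$. The homeomorphisms of $S_r=\mathbf R/r\mathbf Z$ that satisfy the same local conditions and preserve $\mathbf Z[\frac1n]$ form the group $T_{n,r}$. These groups are of type $F_\infty$ [4]. We write $|f|$ for word length with respect to a fixed finite generating set. Functions are composed from right to left.

Let $\alpha$ be an automorphism of a group $X$. Elements $x$ and $x'$ are *$\alpha$-twisted conjugate* if $x'=fx\,\alpha(f)^{-1}$ for some $f\in X$. If $\alpha(f)=hfh^{-1}$, this says that $f$ conjugates $xh$ to $x'h$.

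We call a presentation

$$(1\text{-}1)\qquad G=\langle\, g_1,\dots,g_m \mid g_1=W_1,\ \dots,\ g_l=W_l\,\rangle,\qquad l\le m,$$

*triangular* if each $W_i$ lies in the normal closure of $g_{i+1},\dots,g_m$ in the free group on $g_1,\dots,g_m$. The word $W_i$ may involve all the generators, including $g_i$. If a word $w$ is trivial in $G$, then $\operatorname{Area}(w)$ is the least number of conjugates of the elements $(g_i^{-1}W_i)^{\pm1}$ whose product is $w$ in the free group.

THEOREM 1. *Let $n\ge3$, let $X$ be $F_n$ or $T_{n,r}$, and let $G$ be given by a triangular presentation. There are an automorphism $\alpha$ of $X$, a constant $C$, and a computable map $w\mapsto x_w$ from words in the $g_i^{\pm1}$ to $X$ so that*

(i) *$|x_w|\le C|w|$, and in particular the empty word is sent to $1$;*

(ii) *$x_w$ and $x_{w'}$ are $\alpha$-twisted conjugate if and only if $w=w'$ in $G$; and*

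(iii) *if $f\in X$ satisfies $fx_w\alpha(f)^{-1}=1$, then $\operatorname{Area}(w)\le C(|f|+|w|)$.*

Let $L_\alpha(N)$ be the least $L$ with the following property. If $|x|\le N$ and the equation $fx\,\alpha(f)^{-1}=1$ has a solution, then it has one with $|f|\le L$. Call a function *non-elementary* if it is not bounded above by any fixed iterate of $N\mapsto 2^N$.

COROLLARY 1.1. *For $n\ge3$, each of $F_n$ and $T_{n,r}$ has an automorphism $\alpha$ for which $L_\alpha$ is non-elementary.*

The *conjugator length function* of a finitely generated group assigns to $N$ the least $L$ such that any two conjugate elements of total length at most $N$ have a conjugator of length at most $L$.

COROLLARY 1.2. *For $n\ge3$, each of $F_n$ and $T_{n,r}$ has an extension $X\rtimes_\alpha\mathbf Z$ whose conjugator length function is non-elementary. The extension is of type $F_\infty$ and acts faithfully on the interval or the circle, respectively.*

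We turn to the history. Automorphisms that are not piecewise linear were found for $n\ge3$ by Brin and Guzmán [3]. Bleak, Cameron, Maissel, Navas and Olukoya [1] described the automorphisms of the groups $G_{n,r}$ by bi-synchronizing transducers. Olukoya [12] did the same for $T_{n,r}$, and embedded $F$ in $\operatorname{Out}(T_{n,r})$ for $n\ge 3$.

The closest work on our question is that of Burillo, Matucci and Ventura [6], who used Brin's theorem to solve the twisted conjugacy problem in $F=F_2$. Theorem 1 shows that a solution for $F_3$ would solve the word problem in every group with a triangular presentation.

Several of our tools are borrowed. Section 2 uses the point of view of diagram groups. Its two moves are versions of the moves of Guba and Sapir [10], and moves of this kind have been used to identify diagram groups with groups $F_n$; see [8] and [9]. Section 3 is a form of the marker method of symbolic dynamics. It generalizes the copies of $F$ in [3] and [12], and is close to the veelike actions of Salo [14]. The use of an overlapping relator to make letters invertible, in Section 4, is familiar from Adian's theory of special monoids.

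Section 2 introduces Markov systems and shows how to alter them. Section 3 attaches normalizers to them. Section 4 builds a system from (1-1). Section 5 analyzes conjugators, and Section 6 completes the proofs. Section 7 gives examples of triangular presentations.

# PART II. GENERALITIES

## 2. Markov systems.

A *Markov system* consists of a finite alphabet $A$ and the following data for each $a\in A$:

(1) a positive integer $\ell(a)$;

(2) a non-empty word $\sigma(a)$ over $A$; and

(3) an $n$-adic map $\theta_a:I_{\sigma(a)}\to I_a$.

Here $\ell$ is extended additively to words, and $I_u=[0,\ell(u)]$. Given $f:I_u\to I_{u'}$ and $g:I_v\to I_{v'}$, we write $f\oplus g:I_{uv}\to I_{u'v'}$ for the map obtained by placing them side by side.

A *contraction* passes from a word $u\,\sigma(a)\,v$ to $u\,a\,v$, and its map is $1\oplus\theta_a\oplus1$. An *expansion* is the reverse passage, and its map is the inverse. We call either one a *step* and say that it *uses* the letter $a$.

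A *derivation* $D$ from $u$ to $v$ is a finite sequence of steps leading from $u$ to $v$. We write $|D|$ for the number of steps and $\overline D:I_u\to I_v$ for the composition of their maps. For $A'\subseteq A$, two words are joined by a derivation using only letters of $A'$ exactly when they are equal in the semigroup

$$\langle A\mid a=\sigma(a),\ a\in A'\rangle.$$

A system is *full* if, for all non-empty words $u$ and $v$, every $n$-adic map $I_u\to I_v$ is $\overline D$ for some derivation $D$ from $u$ to $v$.

The *standard system* has one letter $s$, with $\ell(s)=1$, $\sigma(s)=s^n$ and $\theta_s(x)=x/n$. It is full. To see this, let an $n$-adic map be given and cut its domain into intervals of length $n^{-N}$. For large $N$, the map takes each of these affinely onto an interval $[in^{-j},(i+1)n^{-j}]$ with $j\ge0$. Every partition into such intervals is reached by expansions.

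The same argument shows that every element of $T_{n,k}$ has the form

$$(2\text{-}1)\qquad f_2\,\rho\, f_1,$$

where $f_1:[0,k]\to[0,N]$ and $f_2:[0,N]\to[0,k]$ are $n$-adic maps and $\rho$ rotates $S_N$ through an integer.

LEMMA 2.1. *Each of the following moves takes a full system to a full system.*

(i) (Abbreviation.) *Given a non-empty word $w$, add a letter $b$ with $\ell(b)=\ell(w)$, $\sigma(b)=w$ and $\theta_b=1$.*

(ii) (Slide.) *Given a letter $a$ and a derivation $E$ from a word $w$ to $\sigma(a)$ that does not use $a$, replace $\sigma(a)$ by $w$ and $\theta_a$ by $\theta_a\overline E$.*

PROOF: In (i), expanding every $b$ joins any word to a word in the old alphabet, and the map of this derivation is the identity. In (ii), $E$ remains a derivation of the new system. The old contraction from $\sigma(a)$ to $a$ has the same map as the reverse of $E$ followed by the new contraction. Thus the map of every old derivation is the map of a new derivation with the same ends. ∎

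In a slide, the letter $a$ may occur in the words of $E$. The only restriction is that its rule is not applied.

LEMMA 2.2. *Every derivation can be replaced by one with the same ends, the same map and no more steps, in which all expansions precede all contractions.*

PROOF: Consider a contraction followed immediately by an expansion. If the occurrence that is expanded is the one just created, then the two steps cancel. Otherwise they can be done in the opposite order. Each change lowers the number of pairs in which a contraction precedes an expansion. ∎

A word $u$ determines an infinite labeled forest. The roots are the letters of $u$, and the children of a vertex labeled $a$ spell $\sigma(a)$. We call the vertices the *cells* of $u$. Composing the maps $\theta$ gives each cell labeled $a$ a piecewise linear *chart* $I_a\to I_u$, whose image is the *interval* of the cell. If the intervals of two cells have overlapping interiors, then the cells are equal or one is a descendant of the other.

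A derivation from $u$ to $v$ in the form of Lemma 2.2 gives two subdivisions into cells,

$$(2\text{-}2)\qquad C_1,\dots,C_N\ \text{ of } I_u\qquad\text{and}\qquad C'_1,\dots,C'_N\ \text{ of } I_v.$$

The cells $C_i$ and $C_i'$ have the same label, and the map takes $C_i$ onto $C'_i$ by way of their charts.

We call a system *proper* if there is no cycle of letters $a_0,a_1,\dots,a_j=a_0$, $j\geq 1$, with $\sigma(a_i)=a_{i+1}$. In a proper system, two cells of $u$ with the same interval and the same label are equal.

LEMMA 2.3. *In a full and proper system, the largest diameter of a cell of $u$ at depth $N$ tends to $0$ as $N\to\infty$.*

PROOF: If not, then König's lemma gives an infinite branch whose intervals all contain some interval $J$ with non-empty interior. Choose an $n$-adic map $f\ne1$ of $I_u$ to itself that is supported in the interior of $J$. Represent $f$ as in (2-2).

One of the cells $C_i$ lies on the branch, so its interval contains $J$ and is preserved by $f$. Then $C_i$ and $C'_i$ have the same interval and label, and so are the same cell. This makes $f$ the identity on $J$, a contradiction. ∎

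## 3. Normalizers from marked letters.

Fix a full and proper system, and declare some of its letters to be *marked*. A derivation is *unmarked* if it uses no marked letter. A cell is marked if its label is. The *level* of a marked cell is the number of its marked proper ancestors, and marked cells of level $0$ are called *top cells*. The map of an unmarked derivation carries the marked cells of its source onto those of its target, and it respects labels, levels and charts.

For each marked letter $p$, choose an unmarked derivation from $\sigma(p)$ to itself, and let $\gamma_p$ be its map. Put $\gamma_a=1$ if $a$ is not marked.

PROPOSITION 3.1. *There are increasing homeomorphisms $h_u:I_u\to I_u$, one for each non-empty word $u$, so that*

(i) *$h_{uv}=h_u\oplus h_v$;*

(ii) *$h_u$ equals $c\,h_p\,c^{-1}$ on a top cell with label $p$ and chart $c$, and is the identity off the top cells;*

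(iii) *$\overline D h_u=h_v\overline D$ for each unmarked derivation $D$ from $u$ to $v$; and*

(iv) *for each letter $a$,*

$$(3\text{-}1)\qquad h_a\theta_ah_{\sigma(a)}^{-1}=\theta_a\gamma_a\qquad\text{and}\qquad h_a^{-1}\theta_ah_{\sigma(a)}=\theta_a\gamma_a^{-1}.$$

PROOF: Suppose that an increasing homeomorphism of $I_p$ is given for each marked letter $p$. The formula in (ii) then defines an increasing bijection, and thus a homeomorphism, of each $I_u$. The resulting family satisfies (i) and (iii).

We use this to define a sequence of families $h^{(k)}$ by

$$h_p^{(0)}=1,\qquad h_p^{(k+1)}=\theta_p\,\gamma_p\,h^{(k)}_{\sigma(p)}\,\theta_p^{-1}.$$

We claim that $h_u^{(k)}$ permutes the intervals of the marked cells of level $k$, and that for $j\ge k$ the maps $h_u^{(j)}$ and $h_u^{(k)}$ agree off the interiors of these intervals.

For $k=0$ this follows from (ii). For the inductive step, note that the cells of level $k+1$ inside a top cell labeled $p$ correspond to the cells of level $k$ of $\sigma(p)$. The latter are permuted by $\gamma_p$, and the claim follows from the recursion.

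By the claim, the uniform distance between $h_u^{(j)}$ and $h_u^{(k)}$ is at most the largest diameter of a marked cell of level $k$. The same is true of their inverses. By Lemma 2.3, both sequences converge uniformly, and the limits are mutually inverse homeomorphisms.

Properties (i)–(iii) pass to the limit. The first equation in (3-1) is the limit of the recursion if $a$ is marked, and is a case of (iii) if it is not. The second equation follows from the first because $\gamma_a$ commutes with $h_{\sigma(a)}$, by (iii). ∎

COROLLARY 3.1.1. *There is a constant $K$ with the following property. If $D$ is a derivation from $u$ to $v$, then $h_v\overline Dh_u^{-1}$ and $h_v^{-1}\overline Dh_u$ are the maps of derivations of length at most $K|D|$, which can be computed from $D$.*

PROOF: Apply (i) and (3-1) to each step. ∎

COROLLARY 3.1.2. *Assume that the system has a letter $s$ with $\ell(s)=1$, and let $z$ be a non-empty word. Then $h_z$ normalizes the group of $n$-adic maps of $I_z$. As a map of the circle $S_{\ell(z)}$, it normalizes $T_{n,\ell(z)}$.*

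PROOF: The first statement follows from fullness and Corollary 3.1.1. For the second, write an element as in (2-1), and regard $[0,N]$ as $I_v$ with $v=s^N$. By Proposition 3.1(i), $h_v$ commutes with $\rho$. Thus

$$h_z(f_2\rho f_1)h_z^{-1}=(h_zf_2h_v^{-1})\,\rho\,(h_vf_1h_z^{-1}),$$

and both factors in parentheses are $n$-adic maps. The same calculation applies to $h_z^{-1}$. ∎

# PART III. PROOF OF THEOREM 1

From now on $n\ge3$, and a triangular presentation (1-1) is fixed.

## 4. The system attached to a presentation.

Start with the standard system. Add a letter $y$ that abbreviates $s^{n-2}$. This is where we need $n\ge3$. Expanding $y$ is a derivation from $sys$ to $s^n$ that does not use $s$, so we can slide to get

$$(4\text{-}1)\qquad \sigma(s)=sys.$$

We still have $\theta_s(x)=x/n$. The rule for $s$ will not change again.

Next add letters $B_0,B_1,\dots,B_m$, each of which abbreviates $s$. Let

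$$Y=s\,y\,(B_1y)(B_2y)\cdots(B_my)\,(B_0y)\,(B_my)\cdots(B_2y)(B_1y)\,s^{n-2}.$$

Expand every $B_i$ to $s$, and then repeatedly contract $sys$ to $s$. This is a derivation from $Y$ to $s^{n-2}$ that does not use $y$. We slide to get

$$(4\text{-}2)\qquad\sigma(y)=Y.$$

Let $\Sigma$ be the semigroup on $s,y,B_0,\dots,B_m$ with the two relations $s=sys$ and $y=Y$.

LEMMA 4.1. *The element $e=sy$ of $\Sigma$ is idempotent. In the monoid $e\Sigma e$, the elements $s$ and $y$ are inverse to each other, and each $\beta_i=eB_iy$ is a unit.*

PROOF: Write $Y=sZs$. Replacing the first or the last $s$ by $sys$ gives

$$y=syy\qquad\text{and}\qquad y=yys.$$

Hence $ys=syys=sy=e$. It follows that $e^2=e$, that $es=se=s$, and that $ey=ye=y$. This proves the claims about $e$, $s$ and $y$.

Since $y=ye$, the relation $y=Y$ now reads

$$y=\beta_1\cdots\beta_m\,\beta_0\,\beta_m\cdots\beta_1\,s^{n-2}.$$

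So the product of the $\beta_i$ shown here is a unit. In any monoid, if $aba$ is a unit, then $a$ has both a left inverse and a right inverse, so $a$ and $b$ are units. Applying this $m$ times finishes the proof. ∎

For $1\le i\le m$, choose words $\widehat{g_i}$ and $\widehat{g_i^{-1}}$ that represent $\beta_i$ and $\beta_i^{-1}$ in $\Sigma$. For a word $w$ in the $g_i^{\pm1}$, define $\widehat w$ letter by letter.

We now alter the rules for $B_1,\dots,B_l$, in that order. When we come to $B_i$, the letters $B_j$ with $j>i$ still have $\sigma(B_j)=s$. In the quotient of $\Sigma$ by these relations $B_j=s$, we have $\beta_j=e$ for all $j>i$. Since $W_i$ is in the normal closure of the corresponding generators $g_j$, we get $\widehat{W_i}\,s=s$ in that quotient. So there is a derivation from $\widehat{W_i}\,s$ to $s$ that does not use $B_i$. We slide to get

$$(4\text{-}3)\qquad\sigma(B_i)=\widehat{W_i}\,s,\qquad 1\le i\le l.$$

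Finally, add a letter $M$ that abbreviates $s$. It occurs in none of the words $\sigma(a)$.

Call the resulting system $\mathcal M$. It is full by Lemma 2.1. Every word $\sigma(a)$ of length one is $s$, and $\sigma(s)$ has length three, so $\mathcal M$ is proper. We mark the letters

$$B_0,\quad B_{l+1},\dots,B_m,\quad M.$$

Each marked letter $p$ has $\sigma(p)=s$ and $\theta_p=1$. No $\sigma(a)$ is a single marked letter, and so

(4-4) the interval of a marked cell is strictly smaller than that of its parent, if it has one.

LEMMA 4.2. *Let $j\ge1$. There is an unmarked derivation from $M\widehat w s^j$ to $M\widehat{w'}s^j$ if and only if $w=w'$ in $G$. If $D$ is an unmarked derivation from $M\widehat ws^j$ to $Ms^j$, then $\operatorname{Area}(w)\le|D|$.*

PROOF: Impose the relations (4-3) on $\Sigma$. For $i\le l$ they give

$$\beta_i=e\,\widehat{W_i}\,sy=W_i(\beta_1,\dots,\beta_m).$$

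So $g_i\mapsto\beta_i$ defines a homomorphism from $G$ to the group of units at $e$ in the quotient. If $w=w'$ in $G$, then $\widehat ws=\widehat{w'}s$ in the quotient. This gives the required derivation.

For the other direction, define a homomorphism $\psi$ from words to the free group on $g_1,\dots,g_m$. It sends $s$, $y$ and $M$ to $1$, it sends $B_i$ to $g_i$ for $i\ge1$, and

$$\psi(B_0)=(g_1\cdots g_m)^{-1}(g_m\cdots g_1)^{-1}.$$

Then $\psi$ respects the two relations of $\Sigma$, and $\psi(\beta_i)=g_i$ for $i\ge1$. It follows that $\psi(\widehat w)=w$.

A step that uses $s$ or $y$ does not change the value of $\psi$. A step that uses $B_i$, with $1\le i\le l$, multiplies the value by a conjugate of $(g_i^{-1}W_i)^{\pm1}$. These are all the unmarked steps, and the remaining claims follow. ∎

## 5. Recognizing conjugators.

We now choose the maps $\gamma_p$. Let $\gamma$ be the map of the derivation

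$$s\ \to\ sys\ \to\ (sys)ys=sy(sys)\ \to\ sys\ \to\ s.$$

Here the second expansion is at the first $s$, and the first contraction is at the last three letters.

Denote the three children of a cell labeled $s$ by $L$, $y$ and $R$. Then $\gamma$ takes the cells $LL$, $Ly$, $LR$, $y$, $R$ affinely onto the cells $L$, $y$, $RL$, $Ry$, $RR$, respectively. From this we see that

$$(5\text{-}1)\qquad\gamma(x)>x\ \text{ for }0<x<1,\qquad\gamma(n^{-i})=n^{1-i}\ \text{ for }i\ge2.$$

Give the marked letters distinct positive integers $\kappa(p)$, and put $\gamma_p=\gamma^{\kappa(p)}$. Let $h_u$ be the maps from Proposition 3.1.

A *bump* of a homeomorphism $\phi$ is a component of the set of points that it moves. Suppose that $\phi$ moves the points of a bump to the right, and that the bump has left endpoint $q$. We say that the bump has *rate* $\kappa$ if, for $x$ in the bump,

$$\lim_{N\to\infty}\frac1N\log_n\bigl(\phi^{-N}(x)-q\bigr)=-\kappa.$$

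This does not depend on $x$, since any two orbits in a bump interleave. Rates are preserved by increasing bi-Lipschitz conjugacies.

LEMMA 5.1. *The bumps of $h_u$ are the interiors of the top cells of $u$. A top cell labeled $p$ has rate $\kappa(p)$.*

PROOF: Charts are bi-Lipschitz. So by Proposition 3.1(ii), it suffices to show that

$$h_p=\gamma^{\kappa(p)}h_s$$

has the single bump $(0,1)$, with rate $\kappa(p)$.

Let $\mathcal Y$ be the set of cells of $s$ that are labeled $y$ and whose proper ancestors are all labeled $s$. Their closed intervals are pairwise disjoint, and every top cell of $s$ lies in one of them. Thus $h_s$ preserves each member of $\mathcal Y$ and fixes all other points. The map $\gamma$ permutes $\mathcal Y$, and by (5-1) it takes each member to one that lies further to the right. It follows that $h_p(x)>x$ on $(0,1)$.

The points $n^{-i}$ are endpoints of members of $\mathcal Y$, so they are fixed by $h_s$. By (5-1),

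$$h_p^{-N}(n^{-1})=n^{-1-N\kappa(p)}.$$

This gives the rate. ∎

The next lemma turns a conjugator into a derivation to which Lemma 4.2 applies.

LEMMA 5.2. *Let $D$ be a derivation in $\mathcal M$ from $u$ to $v$ for which $\overline Dh_u=h_v\overline D$. Then there is an unmarked derivation from $u$ to $v$ with at most $|D|$ steps.*

PROOF: Put $D$ in the form of Lemma 2.2, with subdivisions as in (2-2). By Lemma 5.1, $\overline D$ carries the intervals of the top cells of $u$ bijectively onto those of $v$, and it preserves their labels.

Call a top cell of $u$ *visible* if its interval contains some $C_i$, and use the $C_i'$ in the same way for $v$. By (4-4), a cell whose interval is contained in that of a top cell $Q$ is either $Q$ or a descendant of $Q$. So a visible top cell is subdivided by a block of consecutive $C_i$. Its image under $\overline D$ is a visible top cell with the same label, and is subdivided by the corresponding block of the $C_i'$.

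The subdivisions (2-2) are produced by sequences of expansions from $u$ and from $v$. From both sequences, delete all expansions at visible top cells and at their descendants. Any marked cell that was expanded lies in a visible top cell, so the remaining expansions are unmarked.

Before the deletion, the two sequences ended in the same word. On both sides, the deletion replaces the same blocks of this word by the same marked letters. So they still end in the same word. The first sequence followed by the reverse of the second is the required derivation. ∎

## 6. Proofs of the main statements.

We need two facts about word length.

(L1) An element of $F_n$ given by a derivation of length $N$ in the standard system has word length at most a constant times $N$.

This follows from the theorem of Burillo, Cleary and Stein [5] that word length in $F_n$ is comparable to the number of carets in a reduced tree pair.

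(L2) Let $f$ be an $n$-adic map of $[0,k]$ to itself, or an element of $T_{n,k}$ that fixes $0$. Then $f$ is given by a derivation in the standard system whose length is at most a constant times $|f|$.

To see this, describe each generator by a pair of standard subdivisions and a cyclic shift. Two such descriptions are composed by passing to a common refinement, and the numbers of expansions at most add. If the product fixes $0$, then its shift is trivial.

Both $\mathcal M$ and the standard system are full. So the map of a step of either is the map of a derivation of bounded length in the other. Thus (L1) and (L2) also hold for derivations in $\mathcal M$.

PROOF OF THEOREM 1: Set $r=1$ if $X=F_n$. Let $k=r+n-1$ and $z=Ms^{k-1}$. Conjugating by an $n$-adic map $[0,r]\to[0,k]$, we regard $X$ as the group of $n$-adic maps of $I_z$ or as $T_{n,k}$. By Corollary 3.1.2,

$$\alpha(f)=h_zfh_z^{-1}$$

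defines an automorphism of $X$.

Before the slides (4-3) were made, the rules implied $\beta_i=e$ for every $i$. So for each $g\in\{g_1^{\pm1},\dots,g_m^{\pm1}\}$ there is an $n$-adic map $I_{\widehat gs}\to I_s$. By fullness, we can fix a derivation in $\mathcal M$ from $\widehat gs$ to $s$.

Given $w$, let $u(w)=M\widehat ws^{k-1}$. Apply the fixed derivations from right to left. This gives a derivation from $u(w)$ to $z$ whose length is at most a constant times $|w|$. Let $d_w$ be its map, and define

$$x_w=d_w\bigl(h_{u(w)}\,d_w^{-1}\,h_z^{-1}\bigr),$$

so that

$$(6\text{-}1)\qquad x_wh_z=d_w\,h_{u(w)}\,d_w^{-1}.$$

By Corollary 3.1.1, $x_w$ is the map of a computable derivation whose length is at most a constant times $|w|$. The first letter and the last $k-2$ letters take no part in it, so $x_w$ lies in the copy of $F_n$ supported on $[1,2]$. Now (L1) gives (i).

Suppose that $w=w'$ in $G$. Lemma 4.2 gives an unmarked derivation $D$ from $u(w)$ to $u(w')$. By Proposition 3.1(iii) and (6-1), the element $d_{w'}\overline Dd_w^{-1}$ of $X$ conjugates $x_wh_z$ to $x_{w'}h_z$. So $x_w$ and $x_{w'}$ are $\alpha$-twisted conjugate.

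Conversely, suppose that $f\in X$ conjugates $x_wh_z$ to $x_{w'}h_z$. By (6-1) and Lemma 5.1, each of these maps has exactly one bump of rate $\kappa(M)$, and its left endpoint is $0$. So $f$ fixes $0$ even when $X$ acts on the circle, and we can regard $f$ as an $n$-adic map of $I_z$.

The map $d_{w'}^{-1}fd_w$ conjugates $h_{u(w)}$ to $h_{u(w')}$. By (L2), it is the map of a derivation from $u(w)$ to $u(w')$ whose length is at most a constant times $|f|+|w|+|w'|$. Lemma 5.2 gives an unmarked derivation that is no longer. By Lemma 4.2, $w=w'$ in $G$. This proves (ii).

Taking $w'$ to be empty and using the last statement of Lemma 4.2 proves (iii). ∎

PROOF OF COROLLARY 1.1: Consider the Baumslag–Gersten group

$$G=\langle\, a,t\mid (t^{-1}at)^{-1}\,a\,(t^{-1}at)=a^2\,\rangle.$$

Its relation can be written as

$$a=a^{-1}(t^{-1}at)^{-1}a\,(t^{-1}at).$$

The right side becomes freely trivial when $t$ is deleted, so the presentation is triangular.

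The Dehn function $\delta(N)$ is the largest area of a trivial word of length at most $N$. Gersten [7] showed that for this group it grows faster than every fixed iterate of the exponential. Platonov [13] showed that it is equivalent to a tower of exponentials of height $\log_2N$. By Theorem 1,

$$\delta(N)\le C\bigl(L_\alpha(CN)+N\bigr).$$

So $L_\alpha$ is non-elementary. ∎

PROOF OF COROLLARY 1.2: Use the same $\alpha$. The word $z$ has infinitely many top cells, so every non-zero power of $h_z$ has infinitely many bumps and is not in $X$. Thus the group of homeomorphisms $E=\langle X,h_z\rangle$ is $X\rtimes_\alpha\mathbf Z$. It is of type $F_\infty$ because $X$ and $\mathbf Z$ are.

Let $w=1$ in $G$, so that $x_wh_z$ and $h_z$ are conjugate in $E$. Let $c$ be any element of $E$ that conjugates the first to the second, and write $c=h_z^if$ with $f\in X$. Then $f$ is also such a conjugator.

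Take a shortest word for $c$ and move the letters $h_z^{\pm1}$ to the left. This applies $\alpha^{\pm1}$ at most $|c|$ times to each remaining letter. So $|f|\le K_1^{|c|}$ for some constant $K_1$, and Theorem 1(iii) gives

$$\operatorname{Area}(w)\le C\bigl(K_1^{|c|}+|w|\bigr).$$

Since $x_wh_z$ has length at most $C|w|+1$, an elementary bound for conjugator length in $E$ would give one for $\delta$. ∎

# PART IV. EXAMPLES

## 7. The examples.

EXAMPLE 1: Take a finite tree with one generator for each vertex. For each edge, impose a relation saying that the generators at its ends are conjugate by a specified word. Choose a root, and number the vertices so that each comes before its parent. Solving each relation for the child gives a triangular presentation.

These are the groups of labeled oriented trees; see Howie [11]. They include the groups of ribbon discs and ribbon 2-knots. They also include all classical knot groups, as one sees by dropping one relation from a Wirtinger presentation. Thus the word problem of any of these groups is a part of the twisted conjugacy problem for one automorphism of $F_3$.

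EXAMPLE 2: Any one-relator presentation $\langle a,t_1,\dots,t_j\mid R\rangle$ is covered, provided that $R$ reduces freely to $a$ when the $t_i$ are deleted. The relation is then $a=aR^{-1}$.

REMARK: The construction cannot begin when $n=2$, since the word abbreviated by $y$ would be empty. This is consistent with Brin's theorem, which excludes normalizers of $T$ with infinitely many bumps.

REMARK: We do not know whether a triangular presentation can have an unsolvable word problem. If one does, then for every $n\ge3$ Theorem 1 gives a fixed automorphism of $F_n$, and one of $T_{n,r}$, whose twisted conjugacy problem is unsolvable.
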